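\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\wbd}{\textsc{Weighted Biconnectivity Deletion}}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1}\quad}

\title{Edge exchanges, blocks and biconnectivity preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit \wbd, in which one seeks a heaviest set of at most $k$ edges whose
removal leaves a graph biconnected. Gutin, Ramanujan, Reidl and Wahlstr\"om
[ESA 2017] solved this problem in time $2^{O(k\log k)}n^{O(1)}$ and asked
whether a single-exponential algorithm exists. We give a short proof of their
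theorem that uses only textbook facts about blocks. It shows that the greedy
algorithm finds an optimal solution once it is allowed to pass over $16k$
edges. Guessing these edges takes time $45^k n^{O(1)}$, so the same proof
answers their question.
\end{abstract}

\section{Introduction}

A basic task in network design is to discard links from a network without
losing its resilience to failures. If the network only has to stay connected,
the greedy algorithm is optimal. If it has to survive the failure of any one
vertex, the task contains \textsc{Hamiltonian Cycle}. It is then natural to take
the number $k$ of discarded links as a parameter and to look for an {\sf FPT}
algorithm, one with running time $f(k)n^{O(1)}$ on inputs of size $n$.

Bang-Jensen and Yeo~\cite{BY} gave an early result of this kind for strongly
connected digraphs. Basavaraju, Misra, Ramanujan and Saurabh~\cite{BMRS}
obtained $2^{O(k\log k)}n^{O(1)}$-time algorithms for preserving
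$\lambda$-edge-connectivity in weighted graphs and digraphs. Gutin, Ramanujan,
Reidl and Wahlstr\"om~\cite{GRRW} then turned to vertex-connectivity and
studied the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\wbd{} parameterized by $k$\\[4pt]
\begin{tabular}{@{}lp{0.82\textwidth}@{}}
\emph{Input:} & A biconnected graph $G$ with edge weights
  $w\colon E(G)\to\mathbb{R}_{\geq0}$, a budget $k\in\mathbb{N}$ and a target
  $w^*\geq 0$.\\
\emph{Problem:} & Can one delete at most $k$ edges, of total weight at least
  $w^*$, so that the graph remains biconnected?
\end{tabular}
\end{minipage}}
\end{center}

\noindent
Their main theorem~\cite[Theorem~1]{GRRW} is that this problem can be solved in
time $2^{O(k\log k)}n^{O(1)}$. We are not aware of any other proof of it. We
give a much shorter one, which also yields the single-exponential bound asked
for in the conclusions of~\cite{GRRW}.

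\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \wbd{} that uses time $45^k n^{O(1)}$
and polynomial space.
\end{theorem}

\noindent
No result of~\cite{BMRS} or~\cite{GRRW} is used in the proof. The latter paper
also contains a randomized kernel and two hardness results for digraphs, which
we do not revisit.

\runin{Our Methodology.}%
The algorithm of~\cite{GRRW}, following~\cite{BMRS}, deletes edges greedily from
among the $O(k^3)$ heaviest candidates. If it gets stuck, then some deletion has
made many edges undeletable. The bulk of the proof analyses the cuts through
these edges along a pair of disjoint paths. Depending on how the partner
vertices in these cuts are distributed, it constructs either $k$ edges that can
be deleted together or an irrelevant edge.

We keep the idea of trying heavy edges first, but we argue from an optimal
solution $S$ and the graph $H=G-S$. Suppose that the greedy algorithm proposes
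an edge $f\notin S$. If putting back a \emph{single} lighter edge of $S$ makes
$H-f$ biconnected, we can exchange the two edges. If several are needed, then
the edges of $S$ reach both ends and the middle of the chain of blocks of $H-f$.
A laminar family shows that this happens for fewer than $16k$ edges $f$. Hence
greedy has to be overruled fewer than $16k$ times in total. Neither irrelevant
edges nor the case analysis are needed.

Several ingredients have precedents. The exchange follows the classical analysis
of the greedy algorithm on matroids. Giving a greedy search a budget of
deviations is the idea of limited discrepancy search~\cite{HG}, and Bonnet et
al.~\cite{BEPT} combine greedy choices with branching in {\sf FPT} algorithms.
The chain of blocks of $H-f$ corresponds to a polygon in the decomposition into
triconnected components~\cite{HT}. Peng, Sandlund and Sleator~\cite{PSS} reduce
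that decomposition to size $O(k)$ relative to $k$ terminals. Our counting lemma
(Lemma~\ref{lem:count}) is an instance of the same principle, proved directly
and without the decomposition.

\runin{Further related work.}%
The opposite task, reaching a prescribed connectivity by adding $k$ links, has
advanced recently. Korhonen and Thorup~\cite{KT} showed that unweighted
augmentation to $\lambda$-vertex-connectivity is {\sf FPT} in $k+\lambda$. Koana
and Kumabe~\cite{KK} solved the case $\lambda=2$ in time $36^k W n^{O(1)}$ for
integer costs at most $W$. In these results the parameter counts the chosen
links, whereas here it counts the edges left out.

\section{Preliminaries}

\runin{Graphs.}%
Graphs are finite, undirected and loopless. Parallel edges are allowed, and two
of them form a cycle. Adding or deleting edges never changes the vertex set.
A graph is \emph{biconnected} if it has at least two vertices, is connected and
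has no cut-vertex. In particular, a single edge is biconnected, and adding edges
preserves biconnectivity. An edge $f$ of a biconnected graph $H$ is
\emph{critical} if $H-f$ is not biconnected.

\runin{Blocks.}%
A \emph{block} is a maximal biconnected subgraph. We use the following standard
facts~\cite[Chapter~3]{Diestel}.
\begin{itemize}
\item[(F1)] The blocks partition the edge set, and every biconnected subgraph
  lies within one block.
\item[(F2)] In a connected graph, the cut-vertices are the vertices that lie in
  more than one block. Joining each of them to the blocks containing it gives a
  tree, the \emph{block tree}.
\item[(F3)] In a biconnected graph with at least two edges, any two vertices are
  joined by two edge-disjoint paths. Hence every edge lies on a cycle.
\end{itemize}

\runin{Laminar families.}%
A family of sets is \emph{laminar} if any two members are disjoint or nested. A
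laminar family of non-empty subsets of a non-empty set $M$ has at most $2|M|-1$
members.

\section{Deleting edges from biconnected graphs}

This section contains the proof of Theorem~\ref{thm:main}. Call
$S\subseteq E(G)$ a \emph{deletion set} if $G-S$ is biconnected. We will compute
a heaviest deletion set of size at most $k$, which can then be compared with
$w^*$. The problem is trivial on two vertices, so we assume that $G$ has at
least three.

\subsection{Critical edges and their blocks}

Throughout, $H$ is a biconnected graph on at least three vertices. We start with
a well-known fact.

\begin{lemma}\label{lem:chain}
Let $f=uv$ be a critical edge of $H$. Then $H-f$ is connected and its block tree
is a path $B_0,c_1,B_1,\dots,c_r,B_r$ with $r\geq1$. It can be numbered so that
$u$ lies in $B_0^\circ:=V(B_0)\setminus\{c_1\}$ and $v$ lies in
$B_r^\circ:=V(B_r)\setminus\{c_r\}$.
\end{lemma}

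\begin{proof}
By (F3), $H-f$ is connected. It is not biconnected, so its block tree has at
least two leaves. Each leaf is a block $B$ with a single cut-vertex $c$, and
$V(B)\setminus\{c\}$ contains $u$ or $v$, since otherwise $c$ would be a
cut-vertex of $H$. These sets are disjoint for different leaves, so there are
exactly two leaves.
\end{proof}

\noindent
We call $B_0$ and $B_r$ the \emph{end blocks} of $H-f$ and the others its
\emph{inner blocks} (see Figure~\ref{fig:chain}). For each $i$, the graph
$H-f-c_i$ has exactly two components, one containing $B_0^\circ$ and the other
containing $B_r^\circ$. Also, a $u$-$v$ path in $H-f$ must traverse all of
$B_0,\dots,B_r$. This gives the following.

\begin{observation}\label{obs:chain}
In the setting of Lemma~\ref{lem:chain}:
\begin{enumerate}
\item Adding any edge between $B_0^\circ$ and $B_r^\circ$ makes $H-f$
  biconnected.
\item Every cycle of $H$ through $f$ uses an edge of every block of $H-f$.
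\end{enumerate}
\end{observation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.3pt}]
  \foreach \i in {0,1,2,3}{
    \draw[gray] (2.4*\i,0) ellipse (1.2 and 0.65);
    \node at (2.4*\i,-0.35) {$B_{\i}$};}
  \foreach \i in {1,2,3}{
    \node[dot] (c\i) at (2.4*\i-1.2,0) {};
    \node at (2.4*\i-1.2,-0.6) {$c_{\i}$};}
  \node[dot,label=left:{$u$}] (u) at (-1.2,0) {};
  \node[dot,label=right:{$v$}] (v) at (8.4,0) {};
  \draw (u) .. controls (-1.6,-1.7) and (8.8,-1.7) .. node[below] {$f$} (v);
  \node[dot,label=left:{$a$}] (a) at (-0.3,0.25) {};
  \node[dot] (p) at (0.4,0.1) {};
  \node[dot] (q) at (4.4,0.1) {};
  \node[dot,label=right:{$b$}] (b) at (5.1,0.25) {};
  \draw (p) -- (c1) -- node[above] {$P$} (c2) -- (q);
  \draw[line width=2pt] (a) -- (p);
  \draw[line width=2pt] (q) -- (b);
  \draw[dashed] (a) to[bend left=35] node[above] {$s$} (b);
\end{tikzpicture}
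\caption{The blocks of $H-f$ for $r=3$. The edge $s$, the path $P$ and its two
marked edges (bold) appear in the proof of Lemma~\ref{lem:exchange}.}
\label{fig:chain}
\end{figure}

\noindent
The next lemma relates the chains of two different critical edges.

\begin{lemma}\label{lem:nest}
Let $f$ and $g$ be distinct critical edges of $H$. If a block $D$ of $H-g$
contains $f$ and at least one other edge, then $D$ contains every block of
$H-f$, except for the one containing $g$.
\end{lemma}

\begin{proof}
Let $B$ be a block of $H-f$ that does not contain $g$. By (F3), $D$ has a cycle
through $f$, and by Observation~\ref{obs:chain}(2) this cycle uses an edge of
$B$. Thus $B$ is a biconnected subgraph of $H-g$ that shares an edge with $D$,
and (F1) gives $B\subseteq D$.
\end{proof}

\subsection{The {\sf FPT} algorithm}

The algorithm rests on the following exchange property. For all but a few edges
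$f$, if some edges of a deletion set compensate for the loss of $f$, then one of
them does so alone.

\begin{lemma}\label{lem:exchange}
Let $S$ be a non-empty deletion set of $G$ and let $H=G-S$. There is a set
$X\subseteq E(H)$ with $|X|<16|S|$ such that the following holds for every
$f\in E(H)\setminus X$ and every non-empty $T\subseteq S$. If $H-f+T$ is
biconnected, then $H-f+s$ is biconnected for some $s\in T$.
\end{lemma}

\noindent
We first derive the theorem from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Algorithm.}
List the edges as $e_1,\dots,e_m$ in order of non-increasing weight. For every
bit string of length $17k$ with at most $k$ ones, run the following \emph{scan}.
\begin{quote}
Start with $A=\emptyset$ and consider $e_1,\dots,e_m$ in turn. If $G-A-e_i$ is
biconnected, say that $e_i$ is \emph{offered} and read the next bit. Add $e_i$
to $A$ if this bit is $1$, and reject $e_i$ if it is $0$. Stop when the edges or
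the bits run out.
\end{quote}
Every scan ends with a deletion set $A$ of size at most $k$, and we return the
heaviest one found. A scan takes polynomial time and space. The number of scans
is
\[
  \sum_{j=0}^{k}\binom{17k}{j}
  \;\leq\; 16^k\sum_{j=0}^{17k}\binom{17k}{j}16^{-j}
  \;=\;\Bigl(\frac{17^{17}}{16^{16}}\Bigr)^{k}\;\leq\;45^k .
\]

\noindent{\bf Correctness.}
Among the heaviest deletion sets of size at most $k$, let $S$ be one whose sum
of edge indices is smallest. We show that some scan produces $S$. If
$S=\emptyset$, the all-zero string does. Otherwise let $H=G-S$, and take $X$
from Lemma~\ref{lem:exchange}.

Consider the run that adds an offered edge exactly when it belongs to $S$, and
that stops once $A=S$. Every edge of $S$ is offered in its turn, because subsets
of $S$ are deletion sets. Let $f$ be an edge rejected in this run, and let
$T=S\setminus A$ at that moment. Then $T$ is non-empty, all its edges come after
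$f$ in the list, and $H-f+T=G-A-f$ is biconnected.

If $f\notin X$, then $H-f+s$ is biconnected for some $s\in T$. So
$(S\setminus\{s\})\cup\{f\}$ is a deletion set with the same size as $S$, at
least the same weight, and a smaller sum of indices. This contradicts the choice
of $S$. Hence every rejected edge lies in $X$, and the run makes at most
$|X|+|S|<17k$ decisions. Written as bits and padded with zeros, these decisions
form a string whose scan produces $S$.
\end{proof}

\begin{remark}
The algorithm of~\cite{GRRW} also accepts a set $E^\infty$ of edges that must
not be deleted. To handle this, omit these edges from the list and choose $S$
among the deletion sets that avoid them. The proof is unchanged.
\end{remark}

\noindent
It remains to prove Lemma~\ref{lem:exchange}. We first count the edges of a
certain kind, and then show that they can serve as the set $X$.

\subsubsection{Counting scattering edges}

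\begin{definition}
Let $M\subseteq E(H)$ be a set of \emph{marked} edges, and call a block marked
if it contains one of them. A critical edge $f$ \emph{scatters} $M$ if both end
blocks and at least one inner block of $H-f$ are marked.
\end{definition}

\begin{lemma}\label{lem:count}
A non-empty set $M\subseteq E(H)$ is scattered by fewer than $4|M|$ edges.
\end{lemma}

\begin{proof}
Fix any edge $\rho$ of $H$, and let $F$ be the set of edges other than $\rho$
that scatter $M$. For each $f\in F$, choose an end block $D_f$ of $H-f$ that
does not contain $\rho$. The set $M_f=M\cap E(D_f)$ is non-empty.

\begin{claim}
If $D_f$ and $D_g$ are different and share an edge, then one of $M_f$ and $M_g$
is a proper subset of the other.
\end{claim}

\noindent
To prove the claim, assume by symmetry that $D_g\not\subseteq D_f$. Then $D_g$
contains $f$, since otherwise it would be a biconnected subgraph of $H-f$ and
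would lie in $D_f$ by (F1). It also contains the shared edge, which is not $f$.
By Lemma~\ref{lem:nest}, $D_g$ contains all blocks of $H-f$ but one. As $\rho$
is not in $D_g$, the exception is the block containing $\rho$, which is not
$D_f$. Since $H-f$ has at least three marked blocks, $D_g$ contains $D_f$ and
another marked block. Hence $M_f\subsetneq M_g$, as claimed.

By the claim, the sets $M_f$ form a laminar family, and $M_f=M_g$ implies
$D_f=D_g$. So there are at most $2|M|-1$ different blocks $D_f$.

Finally, each of these blocks leaves at most two possibilities for $f$. Indeed,
exactly two vertices of $D_f$ are incident with edges of $H$ outside $D_f$,
namely a cut-vertex of $H-f$ and an endpoint of $f$. At the latter, $f$ is the
only such edge. Thus $|F|\leq 4|M|-2$, and counting $\rho$ as well gives the
lemma.
\end{proof}

\subsubsection{Finding the exchange}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
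For each $s\in S$, use (F3) to fix two edge-disjoint paths in $H$ between the
endpoints of $s$. Mark the first and last edge of both paths. The set $M$ of
marked edges satisfies $1\leq|M|\leq4|S|$. Let $X$ be the set of edges that
scatter $M$. By Lemma~\ref{lem:count}, $|X|<16|S|$.

Let $f\in E(H)$ and $\emptyset\neq T\subseteq S$ be such that $H-f+T$ is
biconnected, but $H-f+s$ is not biconnected for any $s\in T$. We must show that
$f$ scatters $M$. Since $T$ is non-empty, $f$ is critical in $H$, and we use the
notation of Lemma~\ref{lem:chain}.

As $c_1$ is not a cut-vertex of $H-f+T$, some edge $s=ab\in T$ has
$a\in B_0^\circ$ and $b\notin V(B_0)$. By Observation~\ref{obs:chain}(1), we also
have $b\notin B_r^\circ$. One of the two paths fixed for $s$ avoids $f$. Call it
$P$ and traverse it from $a$ to $b$ (see Figure~\ref{fig:chain}).

The first edge of $P$ lies in $B_0$, because $a$ belongs to no other block. The
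last edge does not lie in $B_0$, because $b\notin V(B_0)$. Nor does it lie in
$B_r$: the path can enter or leave $B_r^\circ$ only through $c_r$, so if it used
an edge of $B_r$, it would end in $B_r^\circ$. Hence $B_0$ and some inner block
are marked. The same argument from the other end of the chain shows that $B_r$
is marked. Thus $f$ scatters $M$.
\end{proof}

\section{Conclusions}

One exchange property reduces \wbd{} to $45^k$ runs of a greedy scan. We have
not tried to optimize the base, but the exponent is of the right order. A
biconnected graph with $N\geq3$ vertices and $m$ edges is Hamiltonian exactly
when it has a deletion set of size $m-N$. Under the Exponential Time Hypothesis,
\textsc{Hamiltonian Cycle} has no $2^{o(N+m)}$-time
algorithm~\cite[Chapter~14]{CFK}, so our problem has no
$2^{o(k)}n^{O(1)}$-time algorithm, even with unit weights.

Lemma~\ref{lem:exchange} does not carry over to strong connectivity. Take a long
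cycle with arcs in both directions, and let $S$ consist of two clockwise arcs.
Let $f$ be any counterclockwise arc other than their reversals. Deleting $f$
alone preserves strong connectivity, while deleting $f$ together with either arc
of $S$ does not. So the number of exceptional arcs is not bounded in terms of
$|S|$.

The questions of~\cite{GRRW} about digraphs, higher vertex-connectivity and a
polynomial kernel for the weighted problem are not settled here. It would be
interesting to know whether exchanging several edges at a time leads to
single-exponential algorithms in the first two settings.

\end{document}
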